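\documentclass[prb,amsmath,amssymb,nofootinbib,10pt,onecolumn]{revtex4-2}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\kt}{\ensuremath{k_{\rm T}}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bt}{{\bf t}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An exact event generation algorithm for two-photon lepton pair production in hadron-hadron collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that draws unweighted events exactly from the two-photon matrix element of LPAIR and CepGen, with or without proton dissociation.
It rests on an inequality: at every phase space point, the full matrix element lies below a single term of \kt-factorized form.
This holds for all energies, photon virtualities, lepton masses and structure functions, and the constant is optimal.
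The maximum event weight is therefore known, and no adaptive integration or search for it is needed.
We also prove lower bounds on the unweighting efficiency.
For elastic $pp$ scattering its high-energy limit is at least $2/3$ for every transverse momentum cut, and away from threshold the number of trials per event is bounded independently of the energy, the lepton mass and the cut.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes a way of simulating $pp\to p^{(*)}(\gamma\gamma\to\ell^+\ell^-)p^{(*)}$ whose correctness and efficiency can both be proved.

The CepGen generator \cite{CepGen} offers two descriptions of this reaction: the full matrix element of LPAIR \cite{Vermaseren,Baranov}, and its \kt-factorized approximation \cite{daSilveira,Luszczak}.
The full matrix element also underlies SuperChic 4 \cite{HL,SuperChic}, which adds survival effects.
Other recent tools start from equivalent photons or photon densities, and add higher orders or hadronization \cite{gammaUPC,Sherpa,Herwig}.

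Unweighted events are obtained by hit or miss, after an adaptive integration \cite{Lepage} or from a hand-made approximation of the cross section \cite{BDK}.
This is exact only if one knows a number that no weight exceeds.
The number is normally estimated from a trial run, and this remains so for samplers based on machine learning \cite{Danziger,Bothmann}.
Points above the estimate must then keep a weight, or else bias the sample.
We know of no earlier proof of a maximum weight, or of an efficiency, for the present process.

We obtain the following results.
\begin{itemize}
\item The LPAIR matrix element obeys the one-term bound \eqref{eq:main} everywhere. This gives an exact generator for the elastic, single- and double-dissociative modes.
\item Its azimuthal average is confined to an explicit interval around the \kt-factorized one, Eq.~\eqref{eq:sandwich}. This bounds the efficiency at finite energy.
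\item The total number of trials obeys the bound \eqref{eq:cost}, with constants independent of all parameters.
\item The high-energy efficiency is bounded in \eqref{eq:twothirds} for arbitrary virtualities, and computed in \eqref{eq:elastic} for the elastic mode with a cut.
\end{itemize}
All results are analytic. We have not implemented the algorithm and report no simulation.

Section \ref{sec:phys} derives the bound.
Section \ref{sec:impl} builds the generator and analyzes it.
Extensions are listed in Section \ref{sec:add}, and Section \ref{sec:concl} concludes.

\section{Physics case}\label{sec:phys}

Two unpolarized beams have momenta $P_i$ and masses $M_i$, with $P_1\cdot P_2=M_1M_2\cosh Y$.
Beam $i$ emits a photon $q_i=Q_i\hat q_i$, where $q_i^2=-Q_i^2$, and leaves a remnant of mass $M_X\ge M_i$.
The Bjorken variable is $x_i=-Q_i^2/(2P_i\cdot q_i)$.
We write
\begin{equation}\label{eq:P}
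P_i=M_i(\cosh h_i\,u_i+\sinh h_i\,\hat q_i),\qquad \sinh h_i=\frac{Q_i}{2x_iM_i},\qquad r_i=\tanh h_i ,
\end{equation}
where $u_i$ is a future unit vector orthogonal to $q_i$.
With $g_i=g+\hat q_i\hat q_i$, the usual hadronic tensor \cite{Budnev,SuperChic} is
\begin{equation}\label{eq:W}
\cW_i=N_i\,(u_iu_i-\kappa_i g_i),\qquad N_i=\frac{2x_iF_2M_i^2\cosh^2h_i}{Q_i^2},\qquad \kappa_i=\frac{F_1}{N_i}=\frac{2x_iF_1r_i^2}{F_2}.
\end{equation}
The positivity conditions $F_1,F_L\ge0$ are equivalent to $0\le\kappa_i\le1$.
Elastic emission corresponds to $F_2=F_E\,\delta(1-x)$ and $2xF_1=F_M\,\delta(1-x)$, in the notation of \cite{CepGen}.

The leptons have momenta $k_{1,2}$, mass $m>0$ and invariant mass $W$. We use
\begin{gather*}
T=m^2-(k_1-q_1)^2,\qquad U=m^2-(k_1-q_2)^2,\qquad \nu=q_1\cdot q_2=Q_1Q_2\cosh\omega,\\
\Sigma=T+U=2\nu=W^2+Q_1^2+Q_2^2,\qquad X=\nu^2-Q_1^2Q_2^2=(\nu-Q_i^2)^2+Q_i^2W^2 .
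\end{gather*}

\subsection{LPAIR matrix element}

Let $a,b$ be real polarization vectors with $a\cdot q_1=b\cdot q_2=0$.
The amplitude without couplings is $\cM(a,b)=\bar u(k_1)\Gamma v(k_2)$, with
\[
\Gamma=\frac{\slashed a(\slashed k_1-\slashed q_1+m)\slashed b}{T}+\frac{\slashed b(\slashed k_1-\slashed q_2+m)\slashed a}{U}.
\]
Its spin-summed square $|\cM|^2$ is linear in $aa$ and in $bb$.
Let $H$ be the result of replacing these tensors by $\cW_1$ and $\cW_2$.
The LPAIR cross section is
\begin{equation}\label{eq:xs}
\dd\sigma=\frac{(4\pi\alpha)^4(4\pi)^2H}{4M_1M_2\sinh Y\,Q_1^4Q_2^4}\,\frac{\dd^4q_1\,\dd^4q_2}{(2\pi)^8}\,\dd\Pi_2,\qquad
\dd\Pi_2=\frac{\dd T}{16\pi\sqrt X}\frac{\dd\phi}{2\pi},
\end{equation}
where $\phi$ is the lepton azimuth about the photon axis in the pair rest frame.

Put $a_j=2a\cdot k_j$, $b_j=2b\cdot k_j$, and
\[
S=2a\cdot b-\frac{a_1b_2}{T}-\frac{a_2b_1}{U},\qquad j_a=\frac{a_1}{T}-\frac{a_2}{U},\qquad j_b=\frac{b_2}{T}-\frac{b_1}{U}.
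\]
Here $S$ is the amplitude for a pair of scalars of mass $m$. Our starting point is the identity
\begin{align}
|\cM|^2+2S^2&=\frac{8{\cal L}}{TU}+2Q_1^2a^2j_b^2+2Q_2^2b^2j_a^2-2Q_1^2Q_2^2a^2b^2\Big(\frac1T-\frac1U\Big)^2,\label{eq:id}\\
{\cal L}&=Q_1^2Q_2^2(a\cdot b)^2+Xa^2b^2-Q_1^2b^2(a\cdot q_2)^2-Q_2^2a^2(b\cdot q_1)^2.\nonumber
\end{align}
For real photons this is the crossed Klein--Nishina formula.
For $a^2=b^2=0$ it is the abelian off-shell matrix element of Catani, Ciafaloni and Hautmann \cite{CCH}.
We derive the general case in the second-order formalism for fermions \cite{Morgan}.
The first step, Eq.~\eqref{eq:spinsum}, is a known spin sum \cite{Ahmadiniaz}, repeated here to fix the signs.

Write $\Gamma=\Gamma_o+m\Gamma_e$, with $\Gamma_o$ odd and $\Gamma_e$ even in the Dirac matrices, and set
$\cK=\slashed k_1\Gamma_o-\Gamma_o\slashed k_2-\slashed k_1\Gamma_e\slashed k_2+m^2\Gamma_e$.
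Multiplying out shows that
$G\equiv(\slashed k_1+m)\Gamma(m-\slashed k_2)=(\slashed k_1+m)\cK$.
Since $(m\pm\slashed k)^2=2m(m\pm\slashed k)$ and $\cK$ is even,
\begin{equation}\label{eq:spinsum}
|\cM|^2=-\frac{\tr G\bar G}{4m^2}=-\frac12\tr\cK\bar\cK .
\end{equation}
With $f_a=\slashed q_1\slashed a$ and $f_b=\slashed q_2\slashed b$, the anticommutation relations give
\[
\cK=2a\cdot b-\frac{(a_1+f_a)(b_2-f_b)}{T}-\frac{(b_1+f_b)(a_2-f_a)}{U}
=S+j_af_b-j_bf_a+\frac{f_af_b}{T}+\frac{f_bf_a}{U}.
\]
We have $\bar f_{a,b}=-f_{a,b}$, $f_a^2=Q_1^2a^2$ and $f_b^2=Q_2^2b^2$, so traces of one or three $f$'s vanish. Also
\[
{\cal F}\equiv\tfrac14\tr f_af_b=(a\cdot q_2)(b\cdot q_1)-\nu\,a\cdot b,\qquad
\tfrac14\tr(f_af_b)^2=2({\cal F}^2+{\cal G})-f_a^2f_b^2 ,
\]
where ${\cal G}$ is the Gram determinant of $q_1,a,q_2,b$.
The second relation holds because $\frac12\{f_a,f_b\}-{\cal F}$ is the antisymmetrized product of these four vectors, whose square is ${\cal G}$.
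Hence
\[
\tfrac14\tr\cK\bar\cK=S^2+2{\cal F}\Big(\frac{S\Sigma}{TU}+j_aj_b\Big)+\frac{4({\cal F}^2+{\cal G})}{TU}-j_a^2f_b^2-j_b^2f_a^2+f_a^2f_b^2\Big(\frac1T-\frac1U\Big)^2 .
\]
The first bracket equals $[4\nu\,a\cdot b-(a_1+a_2)(b_1+b_2)]/TU=-4{\cal F}/TU$.
Expanding the determinant gives ${\cal G}={\cal F}^2-{\cal L}$, and \eqref{eq:id} follows.

\subsection{\kt-factorized envelope}\label{sec:env}

Let $H_S$ be obtained from $S^2$ as $H$ is from $|\cM|^2$, and define
\[
\Phi_i=\lambda_iF_2(x_i,Q_i^2),\qquad \lambda_i=\max\Big(1,\frac{\kappa_i}{\sqrt2\,r_i}\Big).
\]
Our main result is that, \emph{at every physical point},
\begin{equation}\label{eq:main}
\boxed{\,H\le H+2H_S\le \bar H\equiv\frac{32\,x_1\Phi_1\;x_2\Phi_2\;(P_1\cdot P_2)^2}{TU}\,}
\end{equation}

For a proton, $\Phi$ is essentially $F_2$.
Indeed $\sinh h=(Q^2+M_X^2-M^2)/2MQ$ implies $r^2\ge1-M^2/M_X^2$.
Thus $\lambda=1$ for $M_X\ge\sqrt2M$, and $\lambda<1.5$ down to the pion threshold, whatever the structure functions.
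For dipole form factors $\kappa=\mu_p^2\sinh^2h/(1+\mu_p^2\sinh^2h)$, with $\mu_p=2.793$.
Maximizing over $h$ gives $\lambda\le\mu_p^2/\sqrt{8(\mu_p^2-1)}<1.06$.

The proof of \eqref{eq:main} has three steps.

\paragraph*{Lepton currents.}
In the pair rest frame, let $\bk$ be the momentum of $k_1$ transverse to the photon axis, and put $c=(U-T)/2\sqrt X$. Then
\begin{equation}\label{eq:TU}
1-c^2=\frac{4(m^2+\bk^2)}{W^2},\qquad TU=\nu^2(1-c^2)+Q_1^2Q_2^2c^2 .
\end{equation}
Define $\vartheta=Q_1^2Q_2^2c^2/TU\in[0,1]$.
The longitudinal polarizations are the future unit vectors $e_{1,2}=(\hat q_{2,1}+\cosh\omega\,\hat q_{1,2})/\sinh\omega$.
For $a=a_Le_1+{\bf a}_T$ one has $a^2=a_L^2-{\bf a}_T^2$, $a\cdot\hat q_2=a_L\sinh\omega$, and
\[
\tfrac12Q_2\,TU\,j_a=(\nu-Q_2^2)\,(Q_1Q_2c\,a_L)-(Q_2W)\,\frac{2\nu\,\bk\cdot{\bf a}_T}{W}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:TU} give
\begin{equation}\label{eq:CS}
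0\le\frac{Q_2^2\,TU}{4X}\,j_a^2\le\vartheta a_L^2+(1-\vartheta){\bf a}_T^2=a_L^2-(1-\vartheta)a^2 .
\end{equation}
The same holds with the photons exchanged.

\paragraph*{Polarization sums.}
Give photon 1 a positive tensor $\sum aa$, and let $\tau_1$, $L_1$, $I_1$ be the sums of $a^2$, $a_L^2$, $Q_2^2TUj_a^2/4X$.
Do the same for photon 2. Equation \eqref{eq:id} becomes
\[
J\equiv\frac{TU}{8Q_1^2Q_2^2}\sum(|\cM|^2+2S^2)=\sum(a\cdot b)^2+E\sinh^2\omega,\qquad
E=(1-\vartheta)\tau_1\tau_2+\tau_2(I_1-L_1)+\tau_1(I_2-L_2),
\]
and \eqref{eq:CS} reads $0\le I_i\le L_i-(1-\vartheta)\tau_i$. Introduce
\[
A=u_1\cdot u_2,\qquad B=u_1\cdot\hat q_2,\qquad C=\hat q_1\cdot u_2,\qquad D=\hat q_1\cdot\hat q_2=\cosh\omega .
\]
The tensor $\cW_1/N_1$ is a mixture, with weights $1-\kappa_1$ and $\kappa_1$, of two positive tensors.
The electric one, $u_1u_1$, has $\tau_1=1$ and $L_1=B^2/\sinh^2\omega$.
The magnetic one, $u_1u_1-g_1$, has $\tau_1=-2$ and $L_1=B^2/\sinh^2\omega-1$.
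For photon 2, replace $B$ by $C$.
We use the upper bound on $I_i$ when its coefficient is positive, and the lower bound otherwise:
\[
\begin{array}{l|l|l|l}
\text{photons 1, 2}&\sum(a\cdot b)^2&E\le&J\le\\ \hline
\text{el., el.}&A^2&0&A^2\\
\text{mag., el.}&A^2-C^2-1&2L_2&A^2+C^2\\
\text{el., mag.}&A^2-B^2-1&2L_1&A^2+B^2\\
\text{mag., mag.}&A^2-B^2-C^2+D^2&4+2L_1+2L_2&A^2+B^2+C^2+D^2
\end{array}
\]
Adding the four cases with their weights,
\begin{equation}\label{eq:four}
H+2H_S\le\frac{8Q_1^2Q_2^2N_1N_2}{TU}\,\big(A^2+\kappa_2B^2+\kappa_1C^2+\kappa_1\kappa_2D^2\big).
\end{equation}

\paragraph*{Beam kinematics.}
The numbers $Q_2B$ and $Q_1C$ are the products of $u_1$ and $u_2$ with the pair momentum, so they are positive.
The vectors $u_i\pm\hat q_i$ are future lightlike, which gives $A\ge B$ and $A\ge C$.
Adding $(u_1+\hat q_1)\cdot(u_2-\hat q_2)\ge0$ to $(u_1-\hat q_1)\cdot(u_2+\hat q_2)\ge0$ gives $A\ge D$.
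From \eqref{eq:P},
\[
\frac{\cosh^2Y}{\cosh^2h_1\cosh^2h_2}=(A+r_2B+r_1C+r_1r_2D)^2\ge A^2+2r_2B^2+2r_1C^2+2r_1r_2D^2 .
\]
Since $\lambda_i\ge1$ and $\kappa_i\le\sqrt2\,r_i\lambda_i$, the bracket in \eqref{eq:four} is at most $\lambda_1\lambda_2$ times the left-hand side.
Inserting $N_i$ proves \eqref{eq:main}.

\paragraph*{Optimality.}
Let $n_i=e_i+\bt_i$, where $\bt_i$ is a transverse unit vector of azimuth $\phi_i$.
These lightlike vectors are the polarizations of \kt\ factorization, and $n_1\cdot n_2=\cosh\omega-\cos(\phi_1-\phi_2)$.
Direct substitution gives
\begin{align}
S(n_1,n_2)={}&\Big[\frac{4\Sigma(\bk\cdot\bt_1)(\bk\cdot\bt_2)}{TU}-2\,\bt_1\cdot\bt_2\Big]\nonumber\\
&-\frac{4c\,[Q_1(\nu-Q_2^2)\,\bk\cdot\bt_2-Q_2(\nu-Q_1^2)\,\bk\cdot\bt_1]}{TU}+\frac{2Q_1Q_2(\nu-c^2W^2)}{TU}.\label{eq:S}
\end{align}
Let $u_i$ tend to infinity along $n_i$, at fixed $q_i$ and $k_i$.
Then $A$ dominates $B$, $C$ and $D$, and \eqref{eq:id} gives $(H+2H_S)/\bar H\to1/\lambda_1\lambda_2$.
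For small $Q_i$ the first line of \eqref{eq:S} dominates, so $S$ has zeros in the azimuths.
There $H/\bar H\to1$ if $\lambda_i=1$, and the constant 32 cannot be lowered.

\section{Implementation}\label{sec:impl}

\subsection{Phase space and cuts}

We use boost parameters as variables, as is customary for multiperipheral graphs \cite{BCP}.
Define $y$ by $P_2\cdot\hat q_1=M_2\sinh y$.
In the rest frame of $P_i$ one has $\dd^4q_i=Q_i^3\cosh^2h_i\,\dd Q_i\,\dd h_i\,\dd\cos\theta_i\,\dd\psi_i$.
Take the polar axis opposite to $P_2$ for $i=1$, and opposite to $q_1$ for $i=2$. Then
\begin{equation}\label{eq:angles}
\sinh y=\cosh h_1\sinh Y\cos\theta_1-\sinh h_1\cosh Y,\qquad
\cosh\omega=\cosh h_2\cosh y\cos\theta_2-\sinh h_2\sinh y .
\end{equation}
These require $y\le Y-h_1$ and $|y-h_2|\ge\omega$.
The pair has positive energy when $C=(\sinh y-\sinh h_2\cosh\omega)/\cosh h_2$ is positive, which selects $y\ge h_2+\omega$.
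The range of $y$ is therefore exactly
\[
\delta_1\equiv Y-h_1-y\ge0,\qquad\delta_2\equiv y-h_2-\omega\ge0,
\]
and its length is $\Delta=Y-h_1-h_2-\omega$.
The Jacobian of \eqref{eq:angles} gives
\[
\dd^4q_1\,\dd^4q_2=\frac{Q_1^2Q_2^2\;\dd Q_1^2\,\dd Q_2^2\,\dd x_1\,\dd x_2\,\dd y\,\dd\Sigma\,\dd\psi_1\,\dd\psi_2}{32M_1M_2\,x_1^2x_2^2\sinh Y},\qquad \dd\Sigma=2\sqrt X\,\dd\omega .
\]
Equation \eqref{eq:xs} becomes $\dd\sigma=w\,\dd\bar\sigma$, with $w=H/\bar H\in[0,1]$ and
\begin{equation}\label{eq:sbar}
\dd\bar\sigma=\frac{2\alpha^4}{\pi}\coth^2Y\;\dd\rho_1\,\dd\rho_2\;\dd y\,\dd\omega\,\frac{\dd T}{TU}\,\frac{\dd\psi_1\dd\psi_2\dd\phi}{(2\pi)^3},\qquad
\dd\rho_i=\Phi_i\,\frac{\dd x_i}{x_i}\frac{\dd Q_i^2}{Q_i^2}.
\end{equation}
No approximation has been made.

Now require both leptons to have transverse momentum at least $p\ge0$ with respect to the beams. Put
\[
\mu^2=m^2+p^2,\qquad m_*^2=m^2+\big(p-\min(Q_1,Q_2)\big)_+^2,\qquad (t)_+=\max(t,0).
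\]
Use components $k^\pm=k^0\pm k^3$ in the frame where the beams have rapidities $\pm Y/2$.
From $q_1\cdot P_1<0<q_1\cdot P_2$ we get $q_1^-<0<q_1^+$.
Likewise $q_2^+<0<q_2^-$, and so $|\bq_{i\perp}|\le Q_i$.
Since $k_1-q_1=q_2-k_2$, an event passing the cut has
\begin{equation}\label{eq:Tlow}
T\ge m^2+|\bk_{1\perp}-\bq_{1\perp}|^2+k_1^-k_2^+\ge m_*^2+k_1^-k_2^+ .
\end{equation}
The first inequality holds without the cut.
Similarly $U\ge m_*^2+k_1^+k_2^-$.
Thus $(T-m_*^2)(U-m_*^2)\ge\mu^4\ge m_*^4$, which implies $TU\ge m_*^2\Sigma$.
Together with \eqref{eq:TU}, this allows us to restrict \eqref{eq:sbar} to
\begin{equation}\label{eq:region}
W^2\ge4m^2,\qquad TU\ge\Theta\equiv\max\big(Q_1^2Q_2^2+4Xm^2/W^2,\;m_*^2\Sigma\big).
\end{equation}

We will also need a converse.
The same signs give $2k\cdot q_1\le k^-q_1^++2|\bk_\perp|Q_1$, its analog for $q_2$, and $q_1^+q_2^-\le\Sigma+2Q_1Q_2$.
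A lepton $k$ can therefore fail the cut only if
\begin{equation}\label{eq:fail}
(2k\cdot q_1-2pQ_1)_+\,(2k\cdot q_2-2pQ_2)_+\le\mu^2(\Sigma+2Q_1Q_2).
\end{equation}

\subsection{Event generation}

Put $\zeta=\frac12\ln(U/T)$.
Then $|\dd T|/TU=2\,\dd\zeta/\Sigma$, and $TU\ge\Theta$ means $|\zeta|\le\ell$, where $\cosh\ell=\Sigma/2\sqrt\Theta$.
So \eqref{eq:sbar} is flat in $\zeta$, $y$ and the three azimuths.
What remains is proportional to $\dd\rho_1\dd\rho_2\,4\ell\Delta\,\dd\omega/\Sigma$.

Divide the variables of each beam into cells $\check Q\le Q<2\check Q$, $\check h\le h<\check h+1$, where $\check Q/M$ is a power of two and $\check h$ is an integer.
We assume that the mass $\rho$ of each cell is finite and known, and that $\dd\rho$ can be sampled inside it.
This input concerns one beam only, and does not depend on the energy, the lepton or the cut.
For a pair of cells define
\begin{gather*}
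m_0^2=m^2+\big(p-2\min(\check Q_1,\check Q_2)\big)_+^2,\qquad \Sigma_0=\max(4m^2+\check Q_1^2+\check Q_2^2,\,4m_0^2),\\
\cosh\omega_0=\max\Big(1,\frac{\Sigma_0}{8\check Q_1\check Q_2}\Big),\qquad Z_0=\check Q_1\check Q_2e^{\omega_0},\qquad
\ell_0=\min\Big(\omega_0,\frac12\ln\frac{8Z_0}{m_0^2}\Big),\\
\Delta_0=Y-\check h_1-\check h_2-\omega_0,\qquad K(Y)=4(1+\ell_0)(\Delta_0)_+/Z_0 .
\end{gather*}
An allowed point in these cells has $\Sigma\ge\Sigma_0$, so $\omega=\omega_0+v$ with $v\ge0$. It satisfies
\begin{equation}\label{eq:cell}
Z_0e^v\le\Sigma\le8Z_0e^v,\qquad\Delta\le\Delta_0,\qquad \ell\le\min\Big(\omega,\frac12\ln\frac{\Sigma}{m_*^2}\Big)\le\ell_0+v .
\end{equation}
Only finitely many pairs have $\rho_1\rho_2K>0$.
Indeed $\Delta_0>0$ bounds $h_i$, and with it $Q_i\le2M_i\sinh h_i$, from above, and it bounds $Q_1Q_2$ from below.

The algorithm returns to step 1 after any rejection.
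\begin{enumerate}
\item Choose a pair of cells with probability proportional to $\rho_1\rho_2K$, and draw $(x_i,Q_i)$ from $\dd\rho_i$ inside them.
Draw $v$ with density proportional to $(\ell_0+v)e^{-v}$, a mixture of two gamma distributions.
\item Reject if $W^2<4m^2$, $\Sigma<4m_*^2$ or $\Delta<0$.
Otherwise continue with probability $\ell\Delta Z_0e^v/[(\ell_0+v)\Delta_0\Sigma]$.
\item Draw $\zeta$, $y$ and the azimuths uniformly, and build the momenta from \eqref{eq:angles} and \eqref{eq:TU}.
\item If the leptons pass the cut, accept the event with probability $w$.
\end{enumerate}
By \eqref{eq:cell} the probability in step 2 is at most one, so step 3 delivers points distributed exactly as $\dd\bar\sigma$.
By \eqref{eq:main} the same is true in step 4.
The accepted events are therefore independent, have unit weight, and follow \eqref{eq:xs} exactly.

Steps 1 and 2 need no momenta and no matrix element.
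We call the acceptance of step 4, $\sigma/\bar\sigma$, the unweighting efficiency.
All rejections are counted in Section \ref{sec:cost}.

\subsection{Unweighting efficiency}\label{sec:eff}

Fix $x_i,Q_i,y,T,U$, and let $\langle w\rangle$ be the azimuthal average of the weight before the cut.
Its \kt-factorized counterpart is
\begin{equation}\label{eq:winf}
w_\infty=\int\frac{\dd\phi_1\dd\phi_2}{(2\pi)^2}\,\frac{\sinh\omega}{n_1\cdot n_2}\;\frac{TU\,|\cM(n_1,n_2)|^2}{8Q_1^2Q_2^2(n_1\cdot n_2)^2}.
\end{equation}
The factor $\sinh\omega/(n_1\cdot n_2)$ averages to one.
By \eqref{eq:id}, replacing $|\cM|^2$ by $2S^2$ therefore gives $1-w_\infty$.
We claim that
\begin{equation}\label{eq:sandwich}
\Omega\,w_\infty\le\langle w\rangle\le1-\Omega\,(1-w_\infty),\qquad
\Omega=\frac{(1-e^{-\delta_1})(1-e^{-\delta_2})}{\lambda_1\lambda_2}\tanh^{10}\frac\omega2 ,
\end{equation}
and that
\begin{equation}\label{eq:half}
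1-w_\infty\le\Big(1-\frac{2Q_1Q_2}{\Sigma}\Big)^{-3}\Big[\frac{2TU}{\Sigma^2}+\frac{2(Q_1^2+Q_2^2)}{\Sigma}+\frac{Q_1^2Q_2^2}{TU}\Big].
\end{equation}
In particular $|\langle w\rangle-w_\infty|\le1-\Omega$, uniformly in the lepton mass and angle.

These bounds are informative at LHC energies.
The average of $(1-e^{-\delta_1})(1-e^{-\delta_2})$ over $y$ is at least $1-2/\Delta$, and $2TU/\Sigma^2\le1/2$.
Take elastic muon pairs at $\sqrt s=13$ TeV, with $W=100$ GeV and $Q_i=0.2$ GeV.
Then $Y=19.07$, $\omega=12.43$, $\Delta=6.43$ and $\lambda_i=1$, so the mean weight exceeds $0.34$ at every scattering angle.

To prove \eqref{eq:half}, use $n_1\cdot n_2\ge\cosh\omega-1$.
This bounds $1-w_\infty$ by the prefactor in \eqref{eq:half}, times $TU/\Sigma^2$, times the uniform average of $S^2$.
The pieces of \eqref{eq:S} containing both $\bt_i$, one of them, or neither, are orthogonal under this average.
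Equation \eqref{eq:TU} gives $\Sigma\bk^2\le TU$.
The bilinear piece thus has eigenvalues in $[-2,2]$, and mean square at most 2.
The other pieces give the last two terms, because $|c|\le1$, $|\nu-Q_i^2|\le\nu$ and $|\nu-c^2W^2|\le\nu$.

To prove \eqref{eq:sandwich}, define for a future unit vector $e$ orthogonal to $q_i$
\begin{equation}\label{eq:R}
R_i(e)=ee+\tfrac12(ee-g_i)=\int\frac{\dd\phi_i}{2\pi}\,\frac{n_in_i}{(e\cdot n_i)^3}.
\end{equation}
The second equality is immediate for $e=e_i$.
It extends to all $e$ because the integral of a function homogeneous of degree $-1$ on the light cone of $2+1$ dimensions is Lorentz invariant.
If $u_i\cdot e=\cosh\chi$, the average of $\cW_i/N_i$ over rotations that fix $q_i$ and $e$ is
\begin{equation}\label{eq:avg}
(\cosh^2\chi-\kappa_i)\,ee+(\tfrac12\sinh^2\chi+\kappa_i)(ee-g_i)\succeq\sinh^2\chi\;R_i(e),
\end{equation}
where $\succeq$ means that the difference is a positive tensor.

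Write $P_2=M_2(\cosh y\,\hat p-\sinh y\,\hat q_1)$, and put $u_1\cdot\hat p=\cosh\chi_1$, $u_2\cdot e_2=\cosh\chi_2$. Then
\[
\cosh Y=\cosh h_1\cosh y\cosh\chi_1+\sinh h_1\sinh y,\qquad
\sinh y=\cosh h_2\sinh\omega\cosh\chi_2+\sinh h_2\cosh\omega .
\]
Define $\beta_1=\cosh h_1\cosh y\sinh\chi_1/\cosh Y$ and $\beta_2=\cosh h_2\sinh\omega\sinh\chi_2/\cosh y$.
Both are at most one, and eliminating $\chi_i$ gives
\begin{equation}\label{eq:beta}
\begin{aligned}
\beta_1^2&=\Big[1-\frac{\cosh(y+h_1)}{\cosh Y}\Big]\Big[1+\frac{\cosh(y-h_1)}{\cosh Y}\Big]\ge(1-e^{-\delta_1})\tanh\omega,\\
\beta_2^2&=\tanh^2y\,\Big[1-\frac{\sinh(h_2+\omega)}{\sinh y}\Big]\Big[1-\frac{\sinh(h_2-\omega)}{\sinh y}\Big]\ge(1-e^{-\delta_2})\tanh^3\omega .
\end{aligned}
\end{equation}
We used $y\ge\omega$, $\sinh(t+\delta)\ge e^\delta\sinh t$, $\cosh(t+\delta)\ge e^{\delta\tanh t}\cosh t$, and the concavity of $1-e^{-\delta}$.

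Averaging over $\psi_2$ amounts to rotating $P_1$ at fixed $q_1$ and $\hat p$, so \eqref{eq:avg} applies with $e=\hat p$.
The transverse part of $\hat p$ in the pair frame has length $\beta_2/\sinh\omega\le1/\sinh\omega$.
Hence $\hat p\cdot n_1\le\coth(\omega/2)$, and \eqref{eq:R} gives $R_1(\hat p)\succeq\tanh^3(\omega/2)R_1(e_1)$.
The last tensor is symmetric about the photon axis.
The average over $\phi$ can then be moved onto $\cW_2$, where \eqref{eq:avg} applies with $e=e_2$. We find
\[
\langle H\rangle\ge N_1N_2\sinh^2\chi_1\sinh^2\chi_2\tanh^3\frac\omega2\int\frac{\dd\phi_1\dd\phi_2}{(2\pi)^2}|\cM(n_1,n_2)|^2 .
\]
Since $n_1\cdot n_2\ge\sinh\omega\tanh(\omega/2)$, the integral is at least $(8Q_1^2Q_2^2/TU)\,w_\infty\sinh^2\omega\tanh^3(\omega/2)$.
Dividing by $\bar H$,
\[
\lambda_1\lambda_2\langle w\rangle\ge\beta_1^2\beta_2^2\tanh^6(\omega/2)\,w_\infty .
\]
With \eqref{eq:beta} this is the lower bound in \eqref{eq:sandwich}.
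The same argument gives $\langle2H_S/\bar H\rangle\ge\Omega(1-w_\infty)$, and \eqref{eq:main} turns this into the upper bound.

Finally let $\delta_{1,2}\to\infty$ at fixed $x_i,Q_i,T,U$.
Then $\chi_i\to\infty$, $\beta_i\to1$, $u_2/\sinh\chi_2\to n_2$ and $\hat p\cdot n_1\to n_1\cdot n_2/\sinh\omega$.
The two sides of \eqref{eq:avg} agree to leading order, and \eqref{eq:R} gives
\begin{equation}\label{eq:limit}
\lambda_1\lambda_2\langle w\rangle\to w_\infty\qquad\text{for every }\omega>0 .
\end{equation}

\subsection{Number of trials}\label{sec:cost}

Let $\Xi(Y)=\sum\rho_1\rho_2K(Y)$ be the sum of the table used in step 1, and let $\Lambda=\sup\lambda_i$.
The mean number of passes through step 1 per event is ${\cal N}=(2\alpha^4/\pi)\coth^2Y\,\Xi(Y)/\sigma$.
There are absolute constants $c_0$ and $Y_0$ such that
\begin{equation}\label{eq:cost}
{\cal N}\le c_0\,\Lambda^2\,\frac{\Xi(Y)}{\Xi(Y-Y_0)}
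\end{equation}
for all $Y$, $m$, $p$ and all structure functions.
The cost is thus bounded wherever the logarithmic slope of $\Xi$ is.
Below, $\lesssim$ and $\asymp$ denote bounds up to absolute factors.

Fix $(x_i,Q_i)$, label the beams so that $Q_1\ge Q_2$, and put $\mu_i^2=\mu^2+Q_i^2$.
Either $Q_2\ge\mu/4$ or $m_0\ge\mu/2$.
In both cases $Z_0\asymp\Sigma_0\asymp\mu_1^2$.
Moreover $\ell_0\le\ln(\mu_1/\mu_2)+O(1)$, by the first entry in its definition in the first case and by the second entry in the second.
Hence
\begin{equation}\label{eq:K}
K(Y)\lesssim\frac{1+\ln(\mu_1/\mu_2)}{\mu_1^2}\,(\Delta_0)_+ .
\end{equation}
Consider the region
\[
10^4\mu_1^2\le\Sigma\le2\cdot10^4\mu_1^2,\qquad\delta_{1,2}\ge1,\qquad
T\in[100\mu_1^2,\,\Sigma/2]\cup[100\mu_2^2,\,Q_1^2/100],
\]
where the second interval may be empty.
The region is physical, because $W^2\ge\Sigma/2$ and $TU\ge50\mu_2^2\Sigma$, while $Q_1^2Q_2^2+4Xm^2/W^2\le3\mu_2^2\Sigma$.

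All its points pass the cut.
For $k_2$, the left-hand side of \eqref{eq:fail} is at least $(U-2\mu_1^2)(T-2\mu_2^2)\ge48\mu^2\Sigma$, and the right-hand side is at most $2\mu^2\Sigma$.
The same argument applies to $k_1$ in the first interval.
In the second interval $Q_1\ge100\mu$.
Equations \eqref{eq:angles} and \eqref{eq:beta} give $|\bq_{1\perp}|=Q_1\cosh h_1\sin\theta_1=Q_1\beta_1\coth Y\ge Q_1/2$.
The first inequality of \eqref{eq:Tlow} then gives $|\bk_{1\perp}|\ge Q_1/2-Q_1/10>p$.

By \eqref{eq:sandwich} and \eqref{eq:half}, $\langle w\rangle\ge0.19/\Lambda^2$ throughout the region.
Also $\omega=\omega_0+O(1)$ there, so the allowed range of $y$ is at least $(\Delta_0-Y_0)_+$ for an absolute $Y_0$.
Using $\dd\omega\ge\dd\Sigma/\Sigma$ and $U\le\Sigma$,
\[
\int\dd y\,\dd\omega\,\frac{\dd T}{TU}\gtrsim\frac{1+\ln(\mu_1/\mu_2)}{\mu_1^2}(\Delta_0-Y_0)_+\gtrsim K(Y-Y_0).
\]
Integrating over $\dd\rho_1\dd\rho_2$ proves \eqref{eq:cost}.

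For elastic $pp$ scattering with dipole form factors the ratio in \eqref{eq:cost} can be removed.
Put $L=Y-\ln(1+\mu^2/M^2)$ and $s_i=\ln[Q_i/\min(\mu,M)]$.
Then $\Delta_0\le L+s_1+s_2+O(1)$, with equality when $s_{1,2}\le0$.
In that quadrant $\rho_1\rho_2(1+\ell_0)/Z_0\asymp1/\mu^2$, so its cells contribute $\asymp L^3/\mu^2$ to $\Xi$ for large $L$.
Outside it the same factor is $\lesssim e^{-\max(s_1,s_2)}/\mu^2$.
This follows from \eqref{eq:K} if $\mu\le M$, and from the form factors if $\mu>M$.
Those cells contribute $O(L^2/\mu^2)$.
Thus $\Xi\asymp L^3/\mu^2$, and \emph{${\cal N}$ is bounded by an absolute constant once $s/(M^2+m^2+p^2)$ exceeds an absolute constant}.

\subsection{Validation in the high-energy limit}

Take $p=0$, fix any $(x_i,Q_i)$, and let $Y\to\infty$.
By \eqref{eq:limit} and dominated convergence, the efficiency at these beam variables tends to $\bar w/\lambda_1\lambda_2$, where $\bar w$ is the mean of $w_\infty$ with weight $\dd\omega\,\dd T/TU$.
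We show that
\begin{equation}\label{eq:twothirds}
\bar w\ge2/3\qquad\text{for all }Q_1,\ Q_2,\ m .
\end{equation}
The calculation uses the light-cone variables of \cite{daSilveira} and the standard Feynman parameter form of the photon impact factor \cite{ChengWu}.

Choose $n_1$ and $n_2$ as light-cone axes.
The photons then have transverse momenta $\bq_i$ of length $Q_i$.
Their relative angle $\varphi$ obeys $\cosh\omega+\cos\varphi=\sinh^2\omega/(n_1\cdot n_2)$.
This gives $\dd\varphi=\sinh\omega\,\dd(\phi_1-\phi_2)/(n_1\cdot n_2)$, so the average in \eqref{eq:winf} is uniform in $\varphi$.
Put $z=k_1^+/q_1^+$, $\xi=z(1-z)$, $\bl=\bk_{1\perp}-z\bq_1$, $\epsilon^2=m^2+\xi Q_1^2$, and
\[
D_1=zT=\bl^2+\epsilon^2,\quad D_2=(1-z)U=(\bl-\bq_2)^2+\epsilon^2,\quad
\Psi_0=\frac1{D_1}-\frac1{D_2},\quad\boldsymbol\Psi_1=\frac{\bl}{D_1}-\frac{\bl-\bq_2}{D_2}.
\]
At fixed $\varphi$ the measure is $8\pi\,\dd W^2\dd\Pi_2/TU=\dd z\,\dd^2\bl/(\pi D_1D_2)$.
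Normalize the polarizations so that $a_j=k_j^-$, $b_j=k_j^+$ and $a\cdot b=1/2$.
Then $S=\xi[(1-2z)Q_1^2\Psi_0-2\bq_1\cdot\boldsymbol\Psi_1]$, and the rejection probability is $TUS^2/Q_1^2Q_2^2$.
Since $\xi Q_1^2\le\epsilon^2$, its average over the direction of $\bq_1$ is at most
\[
\frac{D_1D_2}{Q_2^2}\big[(1-4\xi)\,\epsilon^2\Psi_0^2+2\xi\,\boldsymbol\Psi_1^2\big].
\]
Now $\epsilon^2\Psi_0^2+\boldsymbol\Psi_1^2=Q_2^2/D_1D_2$. With $\xi'=z'(1-z')$,
\[
\int\frac{\dd^2\bl}{\pi D_1D_2}=\int_0^1\frac{\dd z'}{\epsilon^2+\xi'Q_2^2},\qquad
\int\frac{\dd^2\bl}{\pi}\,\frac{\epsilon^2\Psi_0^2}{Q_2^2}=\int_0^1\frac{2\xi'\,\dd z'}{\epsilon^2+\xi'Q_2^2}.
\]
Let ${\mathbb E}$ be the mean with weight $\dd z\,\dd z'/(m^2+\xi Q_1^2+\xi'Q_2^2)$. We obtain
\[
\bar w\ge{\mathbb E}\,[1-2\xi-2\xi'+12\xi\xi']=\tfrac23+12\,{\mathbb E}\,[(\xi-\tfrac16)(\xi'-\tfrac16)].
\]
Up to a positive factor, the last mean equals $\int_0^\infty\dd t\,e^{-tm^2}\gamma(tQ_1^2)\gamma(tQ_2^2)$, where $\gamma(t)=\int_0^1\dd z\,(\xi-\frac16)e^{-t\xi}$.
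As $\int_0^1\xi\,\dd z=\frac16$, we have $\gamma(t)=\int_0^1\dd z\,(\xi-\frac16)(e^{-t\xi}-e^{-t/6})\le0$.
The product of the two $\gamma$'s is nonnegative, which proves \eqref{eq:twothirds}.

Consider now the complete elastic sample, at fixed $m$ and any fixed $p$, as $Y\to\infty$.
By the estimates of Section \ref{sec:cost}, all but a vanishing fraction of $\bar\sigma$ has $Q_i\to0$ and $\delta_i,\omega\to\infty$.
Large values of $\Sigma/\mu^2$ are suppressed uniformly by \eqref{eq:cell}.
Thus $\Omega\to1$, and by \eqref{eq:fail} the fraction of \eqref{eq:region} that fails the cut tends to zero.
With $z=(1+c)/2$, the measure $\dd\omega\,\dd T/TU$ becomes $\dd z\,\dd\bk^2/(\bk^2+m^2)^2$ on $|\bk|\ge p$, of total mass $1/\mu^2$.
Equation \eqref{eq:S} gives
\[
w_\infty\to1-2z(1-z)\frac{\bk^4+m^4}{(\bk^2+m^2)^2},
\]
which reproduces the Breit--Wheeler distribution.
The remaining integral is $4\int_{s_i<0}\dd s_1\dd s_2\,(Y+s_1+s_2)_+=2Y^3/3$, so
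\begin{equation}\label{eq:elastic}
\bar\sigma\sim\frac{4\alpha^4Y^3}{3\pi\mu^2},\qquad
\frac{\sigma}{\bar\sigma}\to\frac23+\frac{m^2}{3\mu^2}-\frac{2m^4}{9\mu^4}\ \ge\ \frac23 .
\end{equation}
Without a cut the efficiency tends to $7/9$, and $\sigma\sim28\alpha^4Y^3/27\pi m^2$.
This is the Landau--Lifshitz cross section \cite{LL}, and it checks the normalization of \eqref{eq:main} and \eqref{eq:sbar}.

\section{Additional features}\label{sec:add}

The bound \eqref{eq:main} uses only the form \eqref{eq:W} and its positivity.
It therefore holds also for electron and ion beams, and for quark pairs after the charge and color factors are included.
A running coupling $\alpha(Q_i^2)$ can be absorbed into $\dd\rho_i$.
The remnant momenta $P_i-q_i$ are exact, so they can be fragmented as in \cite{CepGen}.

Further cuts, and taming functions \cite{CepGen} with values in $[0,1]$, simply multiply $w$ in step 4.
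The sample remains exact, and the efficiency is reduced by the mean suppression factor.
A survival factor can be treated in the same way whenever an upper bound on it is known.

\section{Conclusions}\label{sec:concl}

The full matrix element for two-photon lepton pair production lies below a product of two structure functions and two lepton propagators.
The resulting envelope is flat in five phase space variables.
It gives an exact unweighted generator, with a proven maximum weight and proven bounds on its efficiency.

The results concern the two tree-level graphs of LPAIR.
They do not cover $Z$ exchange, radiative corrections or $W$ pairs.
The constants in \eqref{eq:cost} are too crude for numerical use, and the limit \eqref{eq:elastic} is approached only logarithmically.
At present energies the quantitative guarantee is the one given by \eqref{eq:sandwich} and \eqref{eq:half}.
Running times and rounding errors remain to be studied in an implementation.

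\begin{thebibliography}{99}
\bibitem{CepGen} L.~Forthomme, Comput. Phys. Commun. {\bf 271}, 108225 (2022), arXiv:1808.06059.
\bibitem{Vermaseren} J.~A.~M.~Vermaseren, Nucl. Phys. B {\bf 229}, 347 (1983).
\bibitem{Baranov} S.~P.~Baranov, O.~Duenger, H.~Shooshtari, and J.~A.~M.~Vermaseren, in {\em Workshop on Physics at HERA} (1991), p.~1478.
\bibitem{daSilveira} G.~Gil da Silveira, L.~Forthomme, K.~Piotrzkowski, W.~Sch\"afer, and A.~Szczurek, JHEP {\bf 02} (2015) 159, arXiv:1409.1541.
\bibitem{Luszczak} M.~{\L}uszczak, W.~Sch\"afer, and A.~Szczurek, Phys. Rev. D {\bf 93}, 074018 (2016), arXiv:1510.00294.
\bibitem{HL} L.~A.~Harland-Lang, JHEP {\bf 03} (2020) 128, arXiv:1910.10178.
\bibitem{SuperChic} L.~A.~Harland-Lang, M.~Tasevsky, V.~A.~Khoze, and M.~G.~Ryskin, Eur. Phys. J. C {\bf 80}, 925 (2020), arXiv:2007.12704.
\bibitem{gammaUPC} H.-S.~Shao and D.~d'Enterria, JHEP {\bf 09} (2022) 248.
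\bibitem{Sherpa} F.~Krauss and P.~Meinzinger, arXiv:2607.18834.
\bibitem{Herwig} L.~Grazette, K.~Lohwasser, and M.~R.~Masouminia, arXiv:2610.25855.
\bibitem{Lepage} G.~P.~Lepage, J. Comput. Phys. {\bf 27}, 192 (1978).
\bibitem{BDK} F.~A.~Berends, P.~H.~Daverveldt, and R.~Kleiss, Comput. Phys. Commun. {\bf 40}, 285 (1986).
\bibitem{Danziger} K.~Danziger, T.~Jan{\ss}en, S.~Schumann, and F.~Siegert, arXiv:2109.11964.
\bibitem{Bothmann} E.~Bothmann, J.~Isaacson, C.~Krause, C.~J.~L\'opez-Zurita, M.~Spannring, and D.~Wang, arXiv:2608.21338.
\bibitem{Budnev} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin, and V.~G.~Serbo, Phys. Rept. {\bf 15}, 181 (1975).
\bibitem{CCH} S.~Catani, M.~Ciafaloni, and F.~Hautmann, Nucl. Phys. B {\bf 366}, 135 (1991).
\bibitem{Morgan} A.~G.~Morgan, Phys. Lett. B {\bf 351}, 249 (1995).
\bibitem{Ahmadiniaz} N.~Ahmadiniaz, V.~M.~Banda Guzm\'an, F.~Bastianelli, O.~Corradini, J.~P.~Edwards, and C.~Schubert, arXiv:2107.00199, Eq.~(1.20).
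\bibitem{BCP} N.~F.~Bali, G.~F.~Chew, and A.~Pignotti, Phys. Rev. {\bf 163}, 1572 (1967).
\bibitem{ChengWu} H.~Cheng and T.~T.~Wu, {\em Expanding Protons: Scattering at High Energies} (MIT Press, 1987).
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, Phys. Z. Sowjetunion {\bf 6}, 244 (1934).
\end{thebibliography}

\end{document}
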